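# The Hecke relations on Deligne–Lusztig cohomology: comparing a graph with its transpose

Claude

*Autonomous unpublished manuscript*

**Abstract.** Digne, Michel and Rouquier proved that Iwahori–Hecke algebras act on the cohomology of the Deligne–Lusztig varieties attached to the powers of the longest element. We give a short, case-free proof. In suitable coordinates, the graph of a generating operator and its transpose are two linear subspaces of one representation of a torus. Their Euler classes differ by a sign, and this yields the quadratic relation. The argument also shows that the Hecke algebra is the full endomorphism algebra.

## 1. Introduction

### 1.1. The theorem

Let $G$ be a connected reductive group over $\overline{\mathbb F}_p$. Let $F$ be an isogeny of $G$ such that a power $F^\delta$ is the Frobenius endomorphism of an $\mathbb F_{q^\delta}$-structure. The positive real number $q$ need not be an integer, so Suzuki and Ree groups are included. Cohomology has coefficients in $\Lambda=\overline{\mathbb Q}_\ell$, with $\ell\ne p$, and Tate twists are trivialized.

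Let $\mathcal B$ be the variety of Borel subgroups and $N$ its dimension. Let $(W,S)$ be the Weyl group, with length function $l$ and longest element $w_0$. We write $gb$ for the conjugate of $b\in\mathcal B$ by $g$, and $b\xrightarrow{w}b'$ for relative position. "Opposite" means in position $w_0$. We use the following property of the Bruhat decomposition throughout.

> **(∗)** If $l(vw)=l(v)+l(w)$, then $b\xrightarrow{vw}b''$ if and only if $b\xrightarrow{v}b'\xrightarrow{w}b''$ for some $b'$. This $b'$ is unique and is given by a morphism in $(b,b'')$.

For $m\ge1$, the Deligne–Lusztig variety of the braid $\mathbf w_0^m$ is
$$X_m=\{(b_0,\dots,b_m)\in\mathcal B^{m+1} : b_i\xrightarrow{w_0}b_{i+1}\text{ for }i<m,\ \ b_m=Fb_0\}.$$

Put $\sigma(w)=w_0^mF(w)w_0^{-m}$. For a $\sigma$-orbit $I\subset S$, let $w_I$ be the longest element of $W_I$. It is classical that $(W^\sigma,\{w_I\})$ is a Coxeter system, and that $l$ is additive along its reduced expressions ([St, §1], [L3, Appendix]). Let $\mathcal H_z$ be the $\Lambda$-algebra with generators $t_I$, the braid relations of $W^\sigma$, and the relations $(t_I+1)(t_I-z^{l(w_I)})=0$. It has dimension $|W^\sigma|$.

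For $w\in W^\sigma$ put $w^{(i)}=w_0^iww_0^{-i}$, so that $w^{(m)}=F(w)$. Define $D_w(b_0,\dots,b_m)=(b'_0,\dots,b'_m)$ by
$$b_i\xrightarrow{w^{(i)}}b_i'\xrightarrow{(w^{(i)})^{-1}w_0}b_{i+1}\quad(i<m),\qquad b'_m=Fb'_0 .$$
Applying (∗) to $b'_i\to b_{i+1}\to b'_{i+1}$ shows that $D_w$ is a $G^F$-equivariant endomorphism of $X_m$. It is the operator of Broué and Michel [BM], which removes the initial factor $\mathbf w$ of $\mathbf w_0^m$ and appends $F(\mathbf w)$.

Uniqueness in (∗) gives $D_{vw}=D_w\circ D_v$ when $l(vw)=l(v)+l(w)$. Hence the pullbacks $D_{w_I}^*$ satisfy the braid relations. They act on $H_c^*$ because the $D_w$ are finite (§2).

**Theorem A** (Digne–Michel–Rouquier). *For every $(G,F)$ and every $m\ge1$, the assignment $t_I\mapsto(-1)^{m\,l(w_I)}D_{w_I}^*$ defines an algebra homomorphism*
$$\mathcal H_{(-1)^mq}\longrightarrow \operatorname{End}_{G^F}\Big(\bigoplus_iH^i_c(X_m)\Big).$$
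*Equivalently, on $H_c^*(X_m)$,*
$$\big(D_{w_I}^*-q^{l(w_I)}\big)\big(D_{w_I}^*+(-1)^{m\,l(w_I)}\big)=0.\tag{1}$$

This is the main result of [DMR]. With $\boldsymbol\pi=\mathbf w_0^2$, the case $m=2n$ is their Théorème 5.3.4 on $X(\boldsymbol\pi^n)$. The case $m=2n+1$ is their Théorème 5.4.1 on $X(\mathbf w_0\boldsymbol\pi^n)$.

Our proof gives the following at no extra cost.

**Theorem B.** *The homomorphism of Theorem A is an isomorphism. In particular, every $G^F$-endomorphism preserves degrees, so distinct groups $H^i_c(X_m)$ have no irreducible constituent in common.*

### 1.2. Previous work

For $\sigma=1$, Theorem A is due to Lusztig [L2, 3.10(b)] when $m=1$, and to Broué and Michel [BM, 2.7] when $m=2$.

The general proof in [DMR] has three steps.

1. A product decomposition of Deligne–Lusztig varieties reduces (1) to Levi subgroups, and then to the types $A_1$, $A_2$, ${}^2A_2$, ${}^2B_2$ and ${}^2G_2$.
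2. In each type, only the trivial and Steinberg representations are shown to occur. In rank two this takes an induction through a table of auxiliary varieties. The Suzuki and Ree cases also need independence of $\ell$, obtained from higher Chow groups and Lusztig's results on cells.
3. A Lefschetz formula, proved using smooth compactifications, identifies the two eigenvalues.

Bonnafé, Dudas and Rouquier [BDR] later proved that multiplying the braid by $\boldsymbol\pi$ shifts each isotypic part of the cohomology. This can replace the induction on $m$ in step 2. It rests on the cell filtration of the Hecke category and on theorems of Bezrukavnikov–Finkelberg–Ostrik and Lusztig, and it does not replace steps 1 and 3.

Theorem B belongs to the Broué–Michel conjectures, and large parts of it are known [L2, DMR, DM, BDR]. Most recently, Eteve [E] proved disjointness and computed the dimension of the endomorphism algebra for suitable good roots of $\boldsymbol\pi$, using the free monodromic Hecke category. When $F$ acts trivially on $W$, he also proves that the braid operators generate this algebra. That part relies on calculations of [DMR].

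### 1.3. What is new

The contribution is the proof of Theorem A, which dispenses with all three steps above. It uses no reduction to Levi subgroups, classification, character theory, trace formula, weights, cells or independence of $\ell$. Its inputs are the basic structure theory of reductive groups [Sp], the Lang–Steinberg theorem [St], and standard étale cohomology [M]: base change, Künneth, duality, homotopy invariance and Chern classes.

The new idea is to obtain (1) as a linear relation among three cycles: the graph of $D_{w_I}$, its transpose, and the diagonal. One coordinate system both shows that such a relation exists and computes it.

Several ingredients are borrowed, and are proved below in the form needed.

- The passage to $G^m$ is from [L1, 1.18].
- Stratifying by relative position is the method of [DL, §6].
- Lemma 2 is the vanishing behind the invertibility of the Radon transform, and the contraction argument is standard (see [BBM, Y]). That invertibility is also central to [BDR] and [E].
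- The Euler class argument in Lemma 4 is an elementary instance of equivariant localization [AB].

## 2. Reduction to $m=1$

Give $\hat G=G^m$ the isogeny $\hat F(g_0,\dots,g_{m-1})=(g_1,\dots,g_{m-1},Fg_0)$. Its parameter is $\hat q=q^{1/m}$, and its variety $X_1$ is our $X_m$.

The elements of $W^m$ fixed by the corresponding automorphism $\hat\sigma$ are the $\hat w=(w^{(0)},\dots,w^{(m-1)})$ with $w\in W^\sigma$. By definition, $D_{\hat w}=D_w$. The $\hat\sigma$-orbits of simple reflections are the sets $\bigsqcup_i w_0^iIw_0^{-i}$, with the $i$-th set placed in the $i$-th factor. Their longest elements are the $\widehat{w_I}$, of length $m\,l(w_I)$. So both theorems for $(G,F,m)$ are the same statements as for $(\hat G,\hat F,1)$.

**From now on $m=1$.** Thus
$$X=X_1=\{b\in\mathcal B: b\text{ is opposite to }Fb\}$$
is open in $\mathcal B$, and $D_w$ is characterized by $b\xrightarrow{w}D_wb\xrightarrow{w^{-1}w_0}Fb$.

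Since $F=D_{w^{-1}w_0}\circ D_w=D_w\circ D_{w_0w^{-1}}$, each $D_w$ is finite and bijective. It therefore induces automorphisms of $H^*(X)$ and $H_c^*(X)$. Put
$$D_{w*}=\deg(D_w)\,(D_w^*)^{-1}.$$
Under Poincaré duality, $D_w^*$ on either of these two spaces is adjoint to $D_{w*}$ on the other.

**Proposition 1.** *On the ordinary cohomology $H^*(X)$ the following hold.*

*(a) The $D_w^*$, for $w\in W^\sigma$, form a basis of $\operatorname{End}_{G^F}H^*(X)$.*

*(b) If $w=w_I$ and $n=l(w)$, then $\deg D_w=q^n$ and $D_{w*}-(-1)^nD_w^*$ is a scalar.*

*Proof of Theorems A and B from Proposition 1.* Evaluating on $H^0(X)$ shows that the scalar in (b) is $q^n-(-1)^n$. Taking adjoints gives, on $H_c^*(X)$,
$$D_w^*-(-1)^nq^n(D_w^*)^{-1}=q^n-(-1)^n .$$
Multiplying by $D_w^*$ gives (1).

Taking adjoints in (a) shows that the $(D_w^*)^{-1}$ form a basis of $\operatorname{End}_{G^F}H_c^*(X)$. They lie in the image of $\mathcal H_{-q}$, since the $t_I$ are invertible. As $\dim\mathcal H_{-q}=|W^\sigma|$, Theorem B follows. ∎

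It remains to prove Proposition 1.

## 3. Graphs as linear forms

Let $j:\mathcal O\hookrightarrow\mathcal B\times\mathcal B$ be the open orbit of opposite pairs, and put $\nabla=Rj_*\Lambda$.

Apply the Lang–Steinberg theorem to the homogeneous space $\mathcal O$ with the endomorphism $(b,b')\mapsto(Fb',Fb)$. This gives opposite Borel subgroups $B=TU$ and $B^-=TU^-$ that are **exchanged** by $F$. Put
$$A=UU^-\cong\mathbb A^{2N},\qquad \widetilde X=\{g\in G: g^{-1}F(g)\in A\}.$$
The Lang map makes $\widetilde X$ a $G^F$-torsor over $A$. So $\widetilde X$ is smooth of pure dimension $2N$.

We have $gB\in X$ if and only if $g^{-1}F(g)\in UTU^-$. Replacing $g$ by $gut$, with $u\in U$ and $t\in T$, multiplies the $T$-component of this element by $t^{-1}F(t)$. By Lang's theorem for $T$, the map
$$r:\widetilde X\to X,\qquad g\mapsto gB,$$
is therefore a torsor under $UT^F$. As $U$ is an affine space and $T^F$ is finite, $r^*:H^*(X)\to H^*(\widetilde X)$ is **injective**.

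Let $Y=A\times\mathcal B$, and consider
$$\widetilde X\times\mathcal B\xrightarrow{\ \rho\ }Y\xrightarrow{\ \phi\ }\mathcal B\times\mathcal B,\qquad \rho(g,b)=(g^{-1}F(g),\,g^{-1}b),\quad \phi(a,c)=(c,\,aFc).$$
The map $\rho$ is a torsor for the diagonal action of $G^F$. If $\rho(g,b)=(a,c)$ and $x=r(g)$, then
$$g^{-1}\cdot(x,\ Fx,\ b,\ Fb)=(B,\ aB^-,\ c,\ aFc).\tag{2}$$
In particular, the open set $\Omega=\phi^{-1}(\mathcal O)$ has preimage $\widetilde X\times X$ under $\rho$.

The map $\phi$ is smooth. To see this, it suffices to check that $a\mapsto ab$ is a smooth map $A\to\mathcal B$ for each $b\in\mathcal B$. Since $AU^-=A$, the Bruhat decomposition lets us assume that $b$ contains $T$. The map is then the open immersion $A\to G/T$ followed by a smooth projection $G/T\to\mathcal B$.

Put $K=\phi^*\nabla$. By smooth base change, $K$ is the derived direct image of $\Lambda$ from $\Omega$, and $\rho^*K=\Lambda\boxtimes Ri_*\Lambda$, where $i:X\hookrightarrow\mathcal B$. As $\mathcal B$ is proper, the Künneth formula gives
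$$H_c^*(Y,K)=\big(H_c^*(\widetilde X)\otimes H^*(X)\big)^{G^F}.$$
Poincaré duality on $\widetilde X$ then gives
$$H_c^*(Y,K)^\vee=\operatorname{Hom}_{G^F}\big(H^*(X),H^*(\widetilde X)\big).\tag{3}$$
Here homomorphisms need not preserve degrees. We normalize (3) so that $f$ corresponds to the form $\alpha\otimes\beta\mapsto|G^F|^{-1}\int_{\widetilde X}\alpha\cup f(\beta)$.

Let $C$ be a closed subvariety of $Y$, of pure dimension $2N$, contained in $\Omega$. Then $K|_C=\Lambda$. Restricting to $C$ and integrating defines a linear form $[C]$ on $H_c^*(Z,K)$, for any locally closed $Z\subset Y$ containing $C$.

For $w\in W^\sigma$, consider the two subvarieties
$$\{(g,b): b=D_w(r(g))\}\qquad\text{and}\qquad\{(g,b): D_w(b)=r(g)\}$$
of $\widetilde X\times X$. They are $G^F$-stable and smooth, the second because $r$ is smooth. They are finite over $\widetilde X$, of degrees $1$ and $\deg D_w$, and hence closed in $\widetilde X\times\mathcal B$.

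Let $\Gamma_w$ and $\Gamma'_w$ be their images under $\rho$. We call these the *graph* and the *transposed graph*. They are closed in $Y$ and contained in $\Omega$, and $\Gamma_w\cong A$. Under (3),
$$[\Gamma_w]=r^*D_w^*,\qquad[\Gamma'_w]=r^*D_{w*}.\tag{4}$$
The first formula is immediate. For the second, the class $\alpha\otimes D_w^*\beta$ restricts on $\rho^{-1}(\Gamma_w')$ to the pullback of $\alpha\cup r^*\beta$ from $\widetilde X$. Its integral is therefore $\deg(D_w)\int_{\widetilde X}\alpha\cup r^*\beta$.

## 4. Only the graphs contribute

For $e\in\mathcal B$, let $O_e\cong\mathbb A^N$ be the open cell of Borel subgroups opposite to $e$.

**Lemma 2.** *If $c\ne e$, then $H_c^*(\{c\}\times O_e,\nabla)=0$.*

*Proof.* The pair $(\mathcal B\times\mathcal B,\mathcal O)$ is Zariski locally trivial over the first factor. So $\nabla$ restricts on $\{c\}\times O_e$ to the derived direct image of $\Lambda$ from $O_e\cap O_c$. By Verdier duality, the groups in question are dual to the relative cohomology groups of $(O_e,E)$, where $E=O_e\smallsetminus O_c$.

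Choose a maximal torus in $c\cap e$, and let $e^-$ be the Borel subgroup opposite to $e$ that contains it. A suitable cocharacter of this torus acts linearly on $O_e$, with positive weights and origin $e^-$. The closed set $E$ is stable under this action. It contains the origin, since $e$ is the only Borel subgroup containing the torus and opposite to $e^-$.

The action extends to a map $\mathbb A^1\times O_e\to O_e$, which contracts both $O_e$ and $E$ to the origin. By homotopy invariance, both have the cohomology of a point. Hence the relative cohomology vanishes. ∎

### Coordinates

Identify $W$ with $N_G(T)/T$ so that $B_w:=wB$ satisfies $B\xrightarrow{w}B_w$. Put $B_w^-=wB^-=B_{ww_0}$. Since $FB=B^-$, we have
$$FB_w=B_{w_0F(w)}=B^-_{\sigma(w)}.$$

Stratify $Y$ by the sets $Y_w=A\times UB_w$, for $w\in W$. Fix $w$, put $y=\sigma(w)$, and define
$$U_0=U\cap{}^wU^-,$$
$$U_1=U\cap{}^yU^-,\quad U_2=U\cap{}^yU,\quad U_3=U^-\cap{}^yU,\quad U_4=U^-\cap{}^yU^-.$$
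Multiplication gives isomorphisms of varieties
$$U_1\times U_2\cong U,\qquad U_2\times U_3\cong{}^yU,\qquad U_3\times U_4\cong U^-.$$
Moreover, $U_0$ acts simply transitively on $UB_w$, and $F(U_0)\subset U^-$. So the formulas
$$a=u_0\,u_1u_2u_3u_4\,F(u_0)^{-1},\qquad c=u_0B_w\tag{5}$$
define an isomorphism $U_0\times\dots\times U_4\cong Y_w$. Since $u_4$ fixes both $B^-$ and $B_y^-$,
$$aB^-=u_0u_1u_2u_3B^-,\qquad aFc=u_0u_1u_2u_3B_y^-.\tag{6}$$
Thus $F$ has disappeared from the formula for $\phi$.

**Lemma 3.** *If $w\notin W^\sigma$, then $H_c^*(Y_w,K)=0$. If $w\in W^\sigma$, then $\Gamma_w=\{u_1=1\}\subset Y_w$ and $H_c^*(Y_w\smallsetminus\Gamma_w,K)=0$.*

*Proof.* Fix $(u_0,u_1,u_4)$ and put $e=u_0u_1B_y$. On the corresponding fibre of $Y_w\to U_0\times U_1\times U_4$, the product $u_2u_3$ runs through ${}^yU$. By (6), $\phi$ maps this fibre isomorphically onto $\{c\}\times O_e$.

By Lemma 2, the compactly supported cohomology of $K$ on the fibre vanishes unless $c=e$. Now $c=e$ if and only if $y=w$ and $u_1=1$. Both vanishing statements follow by proper base change.

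Suppose $y=w$. By (2), $\Gamma_w$ is defined by $B\xrightarrow{w}c\xrightarrow{w^{-1}w_0}aB^-$, so it lies in $Y_w$. Since $e=u_0u_1u_2u_3B_w$, formula (6) shows that $B\xrightarrow{w}e\xrightarrow{w^{-1}w_0}aB^-$ at every point of $Y_w$. By (∗), $\Gamma_w$ is the locus $c=e$. ∎

The $\Gamma_w$ are pairwise disjoint closed subvarieties isomorphic to $\mathbb A^{2N}$. Lemma 3 and the open–closed exact sequences therefore give:

> **(∗∗)** For any locally closed union $Z$ of strata, the forms $[\Gamma_w]$, with $w\in W^\sigma$ and $Y_w\subset Z$, are a basis of $H_c^*(Z,K)^\vee$.

*Proof of Proposition 1(a).* Take $Z=Y$. By (3) and (4), the maps $r^*D_w^*$ form a basis of $\operatorname{Hom}_{G^F}(H^*(X),H^*(\widetilde X))$. Since $r^*$ is injective, the $D_w^*$ form a basis of $\operatorname{End}_{G^F}H^*(X)$. ∎

## 5. The transposed graph

Now let $w=w_I$ and $n=l(w)$, so that $y=w=w^{-1}$. Then $U_0=U_1$ has dimension $n$, and its roots are the negatives of the roots of $U_3$. The isogeny $F$ exchanges $U_0$ and $U_3$, because it exchanges $B$ with $B^-$ and $B_w$ with $B_w^-$.

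**Lemma 4.**

*(i) $\Gamma'_w=\{u_3=1\}\subset Y_w$.*

*(ii) $\deg D_w=q^n$.*

*(iii) $[\Gamma'_w]=(-1)^n[\Gamma_w]$ as linear forms on $H_c^*(Y_w,K)$.*

*Proof.* (i) By (2), $\Gamma'_w$ is defined by $c\xrightarrow{w}B\xrightarrow{ww_0}aFc$. The first condition says that $(a,c)\in Y_w$. By (6), the second then says that $B\xrightarrow{ww_0}u_3B_w^-$.

Since $u_3$ fixes $B_w$, we always have
$$B_w\xrightarrow{w}u_3B\xrightarrow{ww_0}u_3B_w^-.$$
Also $B_w\xrightarrow{w}B$. So by (∗), the second condition is equivalent to $u_3B=B$, that is, to $u_3=1$.

(ii) The degree $d$ of $D_w$ is the degree of the projection $\Gamma'_w\to A=U\times U^-$. By (i) and (5), this projection is
$$(u_0,u_1,u_2,u_4)\longmapsto\big(u_0u_1u_2,\ u_4F(u_0)^{-1}\big).$$
Use $u_0u_1u_2\in U$ as a coordinate in place of $(u_1,u_2)$, and write $U^-=U_4U_3$. This shows that $d$ is the degree of $F:U_0\to U_3$.

An isogeny has the same degree on opposite root subgroups, so $F:U_3\to U_0$ also has degree $d$. Finally, $F^{2\delta}$ is an $\mathbb F_{q^{2\delta}}$-Frobenius of the $n$-dimensional group $U_0$. Hence $d^{2\delta}=q^{2\delta n}$.

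(iii) Let $T$ act on $Y_w$ by conjugating each of the five coordinates. By (5) and (6), $\phi|_{Y_w}$ is $T$-equivariant. In root coordinates, $Y_w$ is a linear representation of $T$ whose weights are roots.

The subspaces
$$\Gamma=\Gamma_w=\{u_1=1\},\qquad\Gamma'=\Gamma'_w=\{u_3=1\}$$
are subrepresentations of dimension $2N$. Their weights agree, except that the $n$ roots of $U_3$ in $\Gamma$ are replaced by their negatives in $\Gamma'$.

Choose a cocharacter $\lambda:\mathbb G_m\to T$ that pairs nontrivially with every root. Let $P=\mathbb P^{2N}$. For a $T$-variety $V$, let
$$V_P=\big((\mathbb A^{2N+1}\smallsetminus0)\times V\big)/\mathbb G_m$$
be the associated Zariski locally trivial bundle over $P$ with fibre $V$.

Then $\Gamma_P$ and $\Gamma'_P$ are subbundles of the vector bundle $(Y_w)_P$. Each is a sum of line bundles, one for each weight $\alpha$, with first Chern class $\langle\alpha,\lambda\rangle h$ for a fixed generator $h$ of $H^2(P)$. Therefore
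$$c_{2N}(\Gamma_P)=(-1)^nc_{2N}(\Gamma'_P)\ne0\quad\text{in }H^{4N}(P).\tag{7}$$

The groups $H_c^{4N}(\Gamma_P)$ and $H_c^{4N}(\Gamma'_P)$ are lines, spanned by the Thom classes $\tau$ and $\tau'$. Recall that a Thom class has integral $1$ on each fibre, and restricts to the top Chern class on the zero section.

The complex $K_P=\phi_P^*Rj_{P*}\Lambda$ on $(Y_w)_P$ restricts to $K$ on each fibre, and to $\Lambda$ on $\Gamma_P\cup\Gamma'_P$. Lemma 3, applied fibrewise, gives
$$H_c^*\big((Y_w)_P\smallsetminus\Gamma_P,\ K_P\big)=0.$$
So $\tau$ extends to a class $\gamma\in H_c^{4N}((Y_w)_P,K_P)$. Write $\gamma|_{\Gamma'_P}=\kappa\tau'$.

Restricting $\gamma$ to the common zero section gives $c_{2N}(\Gamma_P)=\kappa\,c_{2N}(\Gamma'_P)$. By (7), $\kappa=(-1)^n$.

Restricting $\gamma$ to a fibre gives a class in $H_c^*(Y_w,K)$ on which $[\Gamma]$ takes the value $1$ and $[\Gamma']$ takes the value $\kappa$. This space is one-dimensional by (∗∗), which proves (iii). ∎

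*Proof of Proposition 1(b).* The degree is given by Lemma 4(ii).

The union $Z=\bigcup_{v\in W_I}Y_v$ is closed in $Y$, and $Y_w$ is open in $Z$. We have $W_I\cap W^\sigma=\{1,w\}$, because the descent set of an element of this group is a $\sigma$-stable subset of the orbit $I$. By Lemma 4(i) and (∗∗), there are scalars $\mu$ and $\nu$ such that
$$[\Gamma'_w]=\mu[\Gamma_w]+\nu[\Gamma_1]\quad\text{on }H_c^*(Z,K).\tag{8}$$

Precomposing (8) with extension by zero $H_c^*(Y_w,K)\to H_c^*(Z,K)$ kills $[\Gamma_1]$. So $\mu=(-1)^n$ by Lemma 4(iii).

Precomposing (8) with the restriction $H_c^*(Y,K)\to H_c^*(Z,K)$ and using (4), we get
$$r^*D_{w*}=(-1)^nr^*D_w^*+\nu\,r^*.$$
Since $r^*$ is injective, $D_{w*}-(-1)^nD_w^*=\nu$. ∎

This completes the proof of Theorems A and B.

**Remark.** When $\sigma$ is transitive on a nonempty set $S$, Theorem B says that $H_c^*(X_m)$ has exactly two irreducible constituents. The bound that [DMR] extracts from its rank-two tables is thus a consequence of the proof above. The tables contain further information, on cohomological degrees and on other braids, which we neither use nor reprove.
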